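\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\title{A short proof of monotonic diffusion on Abelian Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Price's theorem that the heat kernel of a finite weighted Abelian Cayley graph satisfies
$$\frac{H_t(u,v)}{H_t(u,u)} \leq \frac{H_{t'}(u,v)}{H_{t'}(u,u)}$$
for $t \leq t'$. One four-term identity shows that the matrix with entries $H_t(x,y)H_{t'}(x,c-y)$ is positive semidefinite for every group element $c$. The inequality is then read off from a $2 \times 2$ submatrix.
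\end{abstract}

\section{Introduction}

Consider a finite undirected graph $\Gamma$ with nonnegative edge weights and Laplacian $L$. Its \textbf{heat kernel} is $H_t = e^{-tL}$, the transition matrix of the continuous-time random walk that crosses each edge at a rate equal to its weight. Following \cite{P}, we say that $\Gamma$ has \textbf{monotonic diffusion} if $H_t(u,v)/H_t(u,u)$ is a nondecreasing function of $t>0$ for each pair of vertices $u,v$. We call $\Gamma$ a \textbf{weighted Abelian Cayley graph} if its vertices form an Abelian group whose translations preserve the edge weights. This note gives a new proof of the following result.

\begin{theorem}[Price \cite{P}] \label{thm:main}
If $u$ and $v$ are vertices of a weighted Abelian Cayley graph and $0 < t \leq t'$, then
$$\frac{H_t(u,v)}{H_t(u,u)} \leq \frac{H_{t'}(u,v)}{H_{t'}(u,u)}.$$
\end{theorem}

The problem goes back to Peres, who raised it for all vertex-transitive graphs. Regev and Shinkar \cite{RS} found a non-Abelian Cayley graph on which the inequality fails, and asked about the Abelian case. Regev and Stephens-Davidowitz \cite{RSD} proved the analogue for flat tori by means of an inequality for Gaussian sums over lattice cosets. Price obtained Theorem \ref{thm:main} from that same inequality, after approximating the heat kernel by pushforwards of Gaussians on lattices of growing dimension. Monotonic diffusion has since been established for several families of graphs with few eigenvalues \cite{N,KN,LZ}. One can also deduce Theorem \ref{thm:main} from Ginibre's correlation inequality \cite{G} on the dual group, as we explain in Appendix \ref{app:ginibre}.

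Our plan is to regard the product of the heat kernels at times $t$ and $t'$ as a function of two variables, and to turn it through $45$ degrees so that it becomes a matrix. When $t=0$ this matrix is diagonal and nonnegative, and we show that it stays positive semidefinite as the two times advance together. The idea of rotating two copies comes from \cite{G} and \cite{RSD}, but we use no result from either paper. The proof needs no lattices, approximation estimates or Fourier transform, and it treats groups of odd and even order alike.

\section{Semidefinite rotations}

Fix a finite Abelian group $G$. Positive semidefinite matrices are understood to be real and symmetric.

\begin{definition}
The \textbf{rotations} of a function $F: G \times G \to \mathbb{R}$ are the matrices $F_c$, one for each $c \in G$, with entries
$$F_c(x,y) = F(x-y,\; x+y-c), \qquad x,y \in G.$$
We write $\mathcal{P}$ for the set of functions all of whose rotations are positive semidefinite.
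\end{definition}

Since $F \mapsto F_c$ is linear, $\mathcal{P}$ is closed under nonnegative linear combinations and under limits. We need one more closure property.

\begin{proposition} \label{prop:step}
If $F \in \mathcal{P}$ and $s \in G$, then $\mathcal{P}$ also contains the function
$$(N_sF)(a,b) = F(a,b-s) + F(a+s,b) + F(a-s,b) + F(a,b+s).$$
\end{proposition}

\begin{proof}
Fix $c \in G$ and put $M = F_{c+s}$. Substituting $a = x-y$ and $b = x+y-c$ gives, term by term,
\begin{equation} \label{eqn:four}
(N_sF)_c(x,y) = M(x,y) + M(x+s,y) + M(x,y+s) + M(x+s,y+s).
\end{equation}
That is, $(N_sF)_c = BMB^{\mathsf{T}}$, where $B$ is the matrix defined by $(Bf)(x) = f(x) + f(x+s)$. As $M$ is positive semidefinite, so is $BMB^{\mathsf{T}}$.
\end{proof}

\section{The product of two heat kernels}

We now apply Proposition \ref{prop:step} to each term of an exponential series.

\begin{proof}[Proof of Theorem \ref{thm:main}]
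Let $G$ be the vertex group, and let $w(s) = w(-s) \geq 0$ be the weight of the edge between $0$ and $s$, taken to be zero if there is no such edge. Then $L = dI - A$, where $d = \sum_s w(s)$ and
$$(Af)(a) = \frac12 \sum_{s \in G} w(s)\bigl(f(a+s) + f(a-s)\bigr).$$
Write $\delta_g$ for the indicator function of $g \in G$, and put $p_t = e^{tA}\delta_0$ for $t \geq 0$. The exponential series shows that $p_t$ is even and nonnegative, with $p_t(0) \geq 1$. Translation invariance gives $H_t(u,v) = e^{-dt}p_t(u-v)$, so our task is to prove
\begin{equation} \label{eqn:goal}
p_t(g)\,p_{t'}(0) \leq p_t(0)\,p_{t'}(g) \qquad \text{for all } g \in G.
\end{equation}

Define
$$D(a,b) = \delta_0(a)\,p_{t'-t}(b), \qquad F(a,b) = p_t(a)\,p_{t'}(b).$$
Every rotation of $D$ is a diagonal matrix with nonnegative entries, so $D \in \mathcal{P}$. Let $A_1$ and $A_2$ denote $A$ acting on the first and second variable respectively. These operators commute, and therefore
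$$F = e^{tA_1}e^{tA_2}D = \sum_{n=0}^{\infty} \frac{t^n}{n!}(A_1 + A_2)^n D.$$
By Proposition \ref{prop:step}, the operator $A_1 + A_2 = \frac12\sum_s w(s)N_s$ maps $\mathcal{P}$ into itself. Hence $F \in \mathcal{P}$.

Finally, evaluate the quadratic form of $F_g$ at the vector $\delta_0 - \delta_g$:
\begin{align*}
0 &\leq F_g(0,0) + F_g(g,g) - F_g(g,0) - F_g(0,g) \\
&= F(0,-g) + F(0,g) - F(g,0) - F(-g,0) \\
&= 2\bigl(p_t(0)\,p_{t'}(g) - p_t(g)\,p_{t'}(0)\bigr).
\end{align*}
This is \eqref{eqn:goal}.
\end{proof}

\begin{remark}
Take $t' = t$ and $a,b \in G$. The Cauchy--Schwarz inequality $M(a,0)^2 \leq M(a,a)M(0,0)$ for the matrix $M = F_{a-b}$ reads
$$p_t(a)^2\,p_t(b)^2 \leq p_t(0)^2\,p_t(a+b)\,p_t(a-b).$$
Thus the graph version of the inequality of \cite{RSD}, which underlies the proof in \cite{P}, appears here as a by-product.
\end{remark}

\section{A further question}

In terms of the heat kernel, we have shown that for $t \leq t'$ the matrix
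$$\bigl(H_t(x,y)\,H_{t'}(x,\sigma(y))\bigr)_{x,y}$$
is positive semidefinite for every reflection $\sigma(y) = c-y$. This statement makes sense for an involutive automorphism $\sigma$ of any weighted graph. Whenever it holds, testing on $\delta_u - \delta_{\sigma(u)}$ gives the inequality of Theorem \ref{thm:main} for $v = \sigma(u)$. For which other graphs and involutions does it hold? Price \cite{P} asked a related question about Riemannian symmetric spaces.

\section{Acknowledgements}

Theorem \ref{thm:main} is due to Price, whose proof also passes from the Laplacian to the adjacency operator. The use of two copies of a system in sum and difference coordinates is Ginibre's method for plane rotators \cite{G}. It is also the method of Regev and Stephens-Davidowitz \cite{RSD}, who split the rotated lattice into cosets in order to write a product of two Gaussian sums as an inner product. These two arguments are the closest precedents for ours. Identity \eqref{eqn:four} is a form of the classical fact that simple random walk on $\mathbb{Z}^2$ takes independent steps along the two diagonals.

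\appendix

\section{Appendix: Comparison with Ginibre's inequality} \label{app:ginibre}

This appendix is not needed for the proof. For a character $\chi$ of $G$, put $f_s(\chi) = \operatorname{Re}\chi(s)$. Let $\langle \cdot \rangle_t$ denote the average over characters with weights proportional to $\exp(t\sum_s w(s)f_s(\chi))$. Fourier inversion gives $p_t(g)/p_t(0) = \langle f_g \rangle_t$, and so
$$\frac{d}{dt}\,\frac{p_t(g)}{p_t(0)} = \sum_{s \in G} w(s)\bigl(\langle f_gf_s \rangle_t - \langle f_g \rangle_t\langle f_s \rangle_t\bigr).$$
Ginibre's inequality \cite{G}, in the case of a product of finite cyclic groups, says that each covariance on the right is nonnegative.

This gives Theorem \ref{thm:main} again, but leaves the whole difficulty in the cited inequality. To prove it, one writes the covariance as a sum over pairs of characters, expands the exponential, factors each $\cos\alpha \pm \cos\beta$ by half-angle formulas, and changes variables to exhibit squares. When $|G|$ is even the last step needs an additional argument, because halving is not defined in the group. (For plane rotators, Tokushige \cite{T} gives a combinatorial alternative.)

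Identity \eqref{eqn:four} plays the part of the half-angle formula for $\cos\alpha + \cos\beta$. Working directly on $G$ with two different times removes the Fourier transform, the derivative and the covariances. Letting $c$ shift to $c+s$ removes the need to halve anything.

\end{document}
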